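\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,a4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\bA}{{\bf A}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\qed}{\rule{1ex}{1ex}}
\newcommand{\diag}{\mbox{\rm diag} \,}
\newcommand{\im}{\mbox{\rm im} \,}
\newcommand{\slim}{\mathop{\mbox{\rm s-lim}}}
\newcommand{\hi}{{\hat{\imath}}}
\begin{document}
\title{Finite sections of Cuntz algebras \\ via almost intertwining isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

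\begin{abstract}
A theorem of Roch identifies the $C^*$-algebra generated by the finite
sections of order $N^n$ of the operators in the Cuntz algebra $\cO_N$,
taken modulo zero sequences, with an algebra of block Toeplitz operators.
We give a short and elementary proof. It rests on one explicit sequence
of isometries which intertwine the generators of the two algebras up to
an error of at most $\sqrt{2/n}$. Boundedness, multiplicativity and
injectivity of Roch's mapping then follow together. No structure theory
of Cuntz algebras is needed, not even their simplicity.
\end{abstract}

\section{Introduction} \label{s1}
The finite sections method replaces an operator $A$ on $l^2(\sZ^+)$ by
its compressions $P_m A P_m$, where $P_m$ is the orthogonal projection
onto the span of the standard basis vectors $e_0, \ldots, e_{m-1}$. If
$A$ runs through a $C^*$-algebra, then the sequences of these
compressions generate a $C^*$-algebra as well. Its quotient by the zero
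sequences governs the stability of the method, and one would like to
recognize this quotient as an algebra of concrete operators.

Fix $N \ge 2$ and put $\Omega := \{0, \ldots, N-1\}$. The operators
\[
S_i : l^2(\sZ^+) \to l^2(\sZ^+), \quad e_r \mapsto e_{rN+i}
\qquad (i \in \Omega)
\]
satisfy $S_i^* S_j = \delta_{ij} I$ and $\sum_i S_i S_i^* = I$. We write
$\cO_N$ for the $C^*$-algebra they generate; it is a realization of the
Cuntz algebra \cite{Cun}. For the sections of order $m = N^n$, Roch
\cite[Theorem 6.8]{Roc1} showed that a mapping $\widetilde{W}$, built
from strong limits, is a $^*$-isomorphism from the quotient algebra
$\cS_N$ in question onto an algebra $\cT_N$ of block Toeplitz operators,
and that it matches distinguished ideals $\cJ_N$ and $\cC_N$ of these
algebras. The subject is taken up again in \cite[Section 3.4]{Roc2}.

The only proof known to us is that of \cite{Roc1}. There
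$\widetilde{W}(a)$ is a matrix defined entry by entry, and the difficulty
is to see that $\widetilde{W}$ is bounded, multiplicative and injective.
Roch first treats the finite sections sequences themselves, using the
expectation of $\cO_N$ onto its UHF subalgebra. A calculus of
multi-indices then takes him from corners of $\cJ_N$ to $\cJ_N$, and from
there he reaches $\cS_N$. Injectivity is proved on one corner, extended to
$\cJ_N$, and extended to $\cS_N$ by a theorem on ideals which depends on
Cuntz' theorem that $\cO_N$ is simple.

We replace all of these steps by one computation. It produces isometries
$U_n$ on $\im P_{N^n}$ such that $U_n U_n^* \to I$ strongly and
\[
\|U_n A_n - \widetilde{W}(a) U_n\| \to 0
\]
whenever $(A_n)$ represents $a \in \cS_N$. A relation of this kind passes
to sums, products and norm limits, so it has to be checked only for the
generators and their adjoints. It also forces
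$\|A_n\| \to \|\widetilde{W}(a)\|$, which gives injectivity. Beyond basic
notions, the one fact from $C^*$-theory used in the proof is that
$^*$-homomorphisms have closed range.

The theorem, the objects occurring in it, and Lemma \ref{l1} with its
proof are Roch's. So is the observation that reflecting a finite section
exchanges the indices $i$ and $N-1-i$; the reflections themselves are a
classical tool for Toeplitz matrices (see \cite{BSi}). The use of slowly
varying weights to make a local defect of a shift small in norm is known
as Berg's technique \cite{Ber,Dav}, and our weights are a variant of it.
Looking at a large finite tree from its leaves, as we implicitly do, is
also the idea behind the canopy tree of Aizenman and Warzel \cite{AiW}.
What we add are the isometries $U_n$ and the resulting proof.

Section \ref{s2} introduces the two algebras. The isometries are
constructed in Section \ref{s3}. In Section \ref{s4} we state and prove
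the theorem and note some consequences, among them an explicit index from
which on the finite sections are invertible.

\section{Preliminaries} \label{s2}
\subsection{The algebra $\cS_N$} \label{ss21}
We keep the notation of \cite{Roc1}, where the subscript $\eta$ indicates
the orders $\eta(n) = N^n$. Put $H := l^2(\sZ^+)$ and
$H_n := \im P_{N^n}$. When necessary, operators on $H_n$ are extended by
zero to $H$. The bounded sequences $\bA = (A_n)_{n \ge 0}$ with
$A_n \in L(H_n)$ form a $C^*$-algebra $\cF_\eta$ under termwise operations
and the supremum norm, and those with $\|A_n\| \to 0$ form a closed ideal
$\cG_\eta$. Let $\cS_\eta(\cO_N)$ be the $C^*$-subalgebra generated by all
$(P_{N^n} A P_{N^n})$ with $A \in \cO_N$, and let $\cS_N$ be its image in
$\cF_\eta/\cG_\eta$. (This is the algebra $\cS_\eta(\cO_N)/\cG_\eta$ of
\cite{Roc1}. The inclusion $\cG_\eta \subset \cS_\eta(\cO_N)$ behind that
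notation plays no role in our proof; it is checked in the appendix.) Set
\[
S_{i,n} := P_{N^n} S_i P_{N^n}, \qquad \bS_i := (S_{i,n})_{n \ge 0},
\qquad s_i := \bS_i + \cG_\eta .
\]
Let $e$ be the identity of $\cS_N$, put $p_1 := s_0^* s_0$, and let
$\cJ_N$ be the closed ideal of $\cS_N$ generated by $e - p_1$.

\begin{lemma} \label{l1}
The sequences $\bS_i$, $i \in \Omega$, generate the $C^*$-algebra
$\cS_\eta(\cO_N)$.
\end{lemma}
{\bf Proof.} Since $S_i^* S_j = \delta_{ij} I$ and
$I = \sum_i S_i S_i^*$, the words
\begin{equation} \label{e1}
S_{i_1} \cdots S_{i_k} S_{j_1}^* \cdots S_{j_l}^*
\qquad (k, l \ge 0, \; k + l \ge 1)
\end{equation}
span a dense subspace of $\cO_N$. From $rN + i \ge r$ we get
$P_m S_i = P_m S_i P_m$ and hence $S_i^* P_m = P_m S_i^* P_m$. Therefore a
finite section of the word (\ref{e1}) is the product of the finite
sections of its letters. \hfill \qed

\subsection{The algebra $\cT_N$} \label{ss22}
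Let $\cH := l^2(\sZ^+, H)$. An operator $X \in L(\cH)$ is determined by
its matrix $(X_{jk})_{j,k \ge 0}$, where $(Xy)_j = \sum_k X_{jk} y_k$. For
$i \in \Omega$ define $\Sigma_i \in L(\cH)$ by
\[
\Sigma_i (y_0, y_1, \ldots) := (S_i y_1, S_i y_2, \ldots),
\quad \mbox{so that} \quad
\Sigma_i^* (y_0, y_1, \ldots) = (0, S_i^* y_0, S_i^* y_1, \ldots).
\]
Roch's algebra $\cT_N$ of stratified Toeplitz operators is the
$C^*$-algebra generated by the $\Sigma_i$. It contains
$I = \sum_i \Sigma_i \Sigma_i^*$ and the projection
\[
\Pi_1 := \diag (I, 0, 0, \ldots) = I - \Sigma_i^* \Sigma_i .
\]
The closed ideal of $\cT_N$ generated by $\Pi_1$ is called $\cC_N$.

\section{Almost intertwining isometries} \label{s3}
\subsection{Weighted reflections} \label{ss31}
For $m \ge 1$, let $R_m e_r := e_{m-1-r}$ if $r < m$ and $R_m e_r := 0$
otherwise. Then $R_m = R_m^* = R_m P_m$ and $R_m^2 = P_m$. Write
$\hi := N-1-i$. Since $rN + i < Nm$ is equivalent to $r < m$, and since
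$Nm - 1 - (rN+i) = (m-1-r)N + \hi$, we have
\begin{equation} \label{e2}
P_{Nm} S_i = S_i P_m, \qquad R_{Nm} S_i = S_\hi R_m .
\end{equation}
We cut $H$ into levels by the mutually orthogonal projections
\[
Q_0 := P_1, \qquad Q_m := P_{N^m} - P_{N^{m-1}} \quad (m \ge 1),
\]
and we define, for $m \ge 0$,
\[
B_m := R_{N^m} \bigl( I + (\sqrt{m} - 1) \, Q_m \bigr), \qquad
E_m := (\sqrt{m+1} - \sqrt{m}) \, R_{N^m} Q_m .
\]
Thus $B_0 = 0$ and
\begin{equation} \label{e3}
B_m = R_{N^m} (P_{N^{m-1}} + \sqrt{m} \, Q_m) \quad \mbox{for} \; m \ge 1 .
\end{equation}
Because $\|E_m x\| \le \|Q_m x\|$, we also have
\begin{equation} \label{e4}
\sum_{m \ge 0} \|E_m x\|^2 \le \|x\|^2 \quad \mbox{for} \; x \in H .
\end{equation}

\begin{lemma} \label{l2}
For $m \ge 0$ and $i \in \Omega$,
\[
B_{m+1} S_i = S_\hi (B_m + E_m), \qquad
S_\hi^* B_{m+1} = (B_m + E_m) S_i^* .
\]
\end{lemma}
{\bf Proof.} With $c := \sqrt{m+1} - 1$ one has
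\[
B_{m+1} = R_{N^{m+1}} (I + c \, Q_{m+1}), \qquad
B_m + E_m = R_{N^m} (I + c \, Q_m).
\]
Now $(I + c \, Q_{m+1}) S_i = S_i (I + c \, Q_m)$. For $m \ge 1$ this comes
from (\ref{e2}), and for $m = 0$ it holds because $c = 0$. Together with
$R_{N^{m+1}} S_i = S_\hi R_{N^m}$, this identity gives the first assertion.
Its adjoint gives the second one, since
$S_\hi^* R_{N^{m+1}} = R_{N^m} S_i^*$ by (\ref{e2}) with $\hi$ in place of
$i$. \hfill \qed

\subsection{The isometries $U_n$} \label{ss32}
For $n \ge 1$ define
\[
U_n : H_n \to \cH, \quad
x \mapsto \frac{1}{\sqrt{n}} \, (B_n x, \, B_{n-1} x, \, \ldots, \, B_1 x,
\, 0, \, 0, \, \ldots).
\]
The reason for this choice is as follows. If one simply reflected the
level $\im Q_m$ into component $n-m$ of $\cH$, then $S_{i,n}$ would turn
into $\Sigma_\hi$, except at the lowest levels. The defect is caused by
$e_0$, which $S_0$ does not move to the next level. Under $U_n$, a vector
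of level $m$ keeps only the fraction $m/n$ of its squared norm in component
$n-m$, and the rest is spread evenly over the preceding components. This
makes the defect small in norm.

\begin{prop} \label{p1}
$(a)$ Each $U_n$ is an isometry. \\[1mm]
$(b)$ $U_n U_n^* \to I$ strongly. \\[1mm]
$(c)$ For $i \in \Omega$ and $n \ge 1$,
\[
\|U_n S_{i,n} - \Sigma_\hi U_n\| \le \sqrt{1/n}, \qquad
\|U_n S_{i,n}^* - \Sigma_\hi^* U_n\| \le \sqrt{2/n}.
\]
\end{prop}
{\bf Proof.} $(a)$ By (\ref{e3}),
\[
B_m^* B_m = P_{N^{m-1}} + m \, Q_m = m P_{N^m} - (m-1) P_{N^{m-1}} .
\]
The sum over $m = 1, \ldots, n$ telescopes to $n P_{N^n}$. \\[2mm]
$(b)$ Let $f \in \cH$ have the vector $e_r$ in component $k$ and zeros
elsewhere. For large $n$, the vector $R_{N^{n-k}} e_r$ is a unit vector in
$\im Q_{n-k}$, so that
\[
U_n^* f = n^{-1/2} B_{n-k}^* e_r = \sqrt{(n-k)/n} \; R_{N^{n-k}} e_r .
\]
By $(a)$, $\|f - U_n U_n^* f\|^2 = 1 - \|U_n^* f\|^2 = k/n \to 0$. This
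suffices, since these $f$ form an orthonormal basis of $\cH$ and the
$U_n U_n^*$ are projections. \\[2mm]
$(c)$ Let $x \in H_n$ and $y := S_i^* x$. Since $B_m P_{N^n} = B_m$ for
$m \le n$ and $B_0 = 0$, Lemma \ref{l2} gives, component by component,
\begin{align*}
\sqrt{n} \, (U_n S_{i,n} - \Sigma_\hi U_n) x
& = (S_\hi E_{n-1} x, \, \ldots, \, S_\hi E_0 x, \, 0, \, \ldots), \\
\sqrt{n} \, (U_n S_{i,n}^* - \Sigma_\hi^* U_n) x
& = (B_n y, \, - E_{n-1} y, \, \ldots, \, - E_0 y, \, 0, \, \ldots).
\end{align*}
By (\ref{e2}), $y$ lies in $H_{n-1}$, whence
$\|B_n y\| = \|y\| \le \|x\|$ by (\ref{e3}). In view of (\ref{e4}), the
squared norms of the right-hand sides are at most $\|x\|^2$ and
$2 \|x\|^2$, respectively. \hfill \qed

\section{The isomorphism $\widetilde{W}$} \label{s4}
\subsection{Definition of $\widetilde{W}$} \label{ss41}
By (\ref{e2}), $S_{0,n}^* S_{0,n} = P_{N^{n-1}}$ for $n \ge 1$. So $e - p_1$
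is the coset of $(Q_n)$, and if $a = (A_n) + \cG_\eta \in \cS_N$, then
$(e-p_1) a (e-p_1)$ is the coset of $(Q_n A_n Q_n)$. Roch's definitions
therefore read
\begin{equation} \label{e5}
W_{00}(a) := \slim_{n \to \infty} R_{N^n} Q_n A_n Q_n R_{N^n}
\end{equation}
and $\widetilde{W}(a) := (W_{jk}(a))_{j,k \ge 0}$, where
\begin{equation} \label{e6}
W_{jk}(a) := (S_{N-1}^*)^j \,
W_{00} \bigl( (e-p_1) s_0^j a (s_0^*)^k (e-p_1) \bigr) \, S_{N-1}^k .
\end{equation}
We include the existence of the limits in the assertion.

\begin{theo}[Roch] \label{t1}
For each $a \in \cS_N$, the limit $(\ref{e5})$ exists and depends only on
$a$, and $\widetilde{W}(a)$ is the matrix of a bounded operator on $\cH$.
One obtains in this way a $^*$-isomorphism $\widetilde{W}$ of $\cS_N$ onto
$\cT_N$, and $\widetilde{W}(\cJ_N) = \cC_N$.
\end{theo}

\subsection{Proof of Theorem \ref{t1}} \label{ss42}
We first construct an isomorphism and then compute its matrix entries.
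Call a pair $(\bA, X) \in \cF_\eta \times L(\cH)$ {\em linked} if
\[
\|U_n A_n - X U_n\| \to 0 .
\]
The linked pairs form a closed subalgebra of $\cF_\eta \times L(\cH)$,
because $\|U_n\| = 1$ and
\begin{equation} \label{e7}
U_n A_n A_n' - X X' U_n = (U_n A_n - X U_n) A_n' + X (U_n A_n' - X' U_n).
\end{equation}
For a linked pair, $\|U_n A_n U_n^* - X U_n U_n^*\| \to 0$. Thus, by
Proposition \ref{p1} $(b)$,
\begin{equation} \label{e8}
X = \slim_{n \to \infty} U_n A_n U_n^* ,
\end{equation}
and in particular $\|X\| \le \liminf \|A_n\|$. On the other hand,
$\|A_n\| = \|U_n A_n\| \le \|X\| + \|U_n A_n - X U_n\|$ by Proposition
\ref{p1} $(a)$. Hence
\begin{equation} \label{e9}
\|X\| = \lim_{n \to \infty} \|A_n\| .
\end{equation}

By Proposition \ref{p1} $(c)$, the pairs $(\bS_i, \Sigma_\hi)$ and
$(\bS_i^*, \Sigma_\hi^*)$ are linked. So every non-commutative polynomial
in the $\bS_i$ and $\bS_i^*$ is linked with the same polynomial in the
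$\Sigma_\hi$ and $\Sigma_\hi^*$. By (\ref{e9}), sending the former to the
latter is a well defined contractive $^*$-homomorphism. By Lemma \ref{l1},
it extends continuously to a $^*$-homomorphism
$\cS_\eta(\cO_N) \to \cT_N$. Every sequence is linked with its image,
since the set of linked pairs is closed. The range of the extension is
closed and contains all $\Sigma_i$, so it is $\cT_N$. Its kernel is
$\cS_\eta(\cO_N) \cap \cG_\eta$ by (\ref{e9}). We have thus obtained a
$^*$-isomorphism
\[
\Theta : \cS_N \to \cT_N \quad \mbox{with} \quad \Theta(s_i) = \Sigma_\hi .
\]
It sends $e - p_1$ to $I - \Sigma_{N-1}^* \Sigma_{N-1} = \Pi_1$, and
therefore $\cJ_N$ onto $\cC_N$.

It remains to see that $\Theta = \widetilde{W}$. Let
$a = (A_n) + \cG_\eta \in \cS_N$ and $X := \Theta(a)$. Adding a zero
sequence does not affect linkedness, so (\ref{e8}) holds for every
representative $(A_n)$. The $00$ entry of $U_n A_n U_n^*$ is
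$n^{-1} B_n A_n B_n^*$, and
\[
\|n^{-1/2} B_n - R_{N^n} Q_n\| = n^{-1/2}
\]
by (\ref{e3}). Hence the limit (\ref{e5}) exists and equals
$\Theta(a)_{00}$. Apply this to $(e-p_1) s_0^j a (s_0^*)^k (e-p_1)$ in
place of $a$. Since $(\Sigma_{N-1}^j y)_0 = S_{N-1}^j y_j$ for $y \in \cH$,
we find
\begin{align*}
W_{00} \bigl( (e-p_1) s_0^j a (s_0^*)^k (e-p_1) \bigr)
& = \bigl( \Pi_1 \Sigma_{N-1}^j X (\Sigma_{N-1}^*)^k \Pi_1 \bigr)_{00} \\
& = S_{N-1}^j X_{jk} (S_{N-1}^*)^k .
\end{align*}
As $S_{N-1}$ is an isometry, (\ref{e6}) becomes $W_{jk}(a) = X_{jk}$. Thus
$\widetilde{W}(a) = \Theta(a)$. \hfill \qed

\subsection{Some consequences} \label{ss43}
The first two consequences are due to Roch \cite{Roc1}. The third uses the
bounds in Proposition \ref{p1}.

\paragraph{Stability.} A sequence $(A_n) \in \cF_\eta$ is stable if the
$A_n$ are invertible for large $n$, with uniformly bounded inverses. By a
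Neumann series argument, this means that its coset is invertible in
$\cF_\eta/\cG_\eta$. Unital $C^*$-subalgebras are inverse closed. So for
$\bA \in \cS_\eta(\cO_N)$, stability is equivalent to the invertibility of
$\widetilde{W}(\bA + \cG_\eta)$ on $\cH$.

\paragraph{Fractality.} By (\ref{e9}), the limit $\lim \|A_n\|$ exists for
every $(A_n) \in \cS_\eta(\cO_N)$. Two sequences of this algebra which
agree at infinitely many places therefore differ by a zero sequence. In
other words, each subsequence determines the coset, which is what it means
for $\cS_\eta(\cO_N)$ to be fractal.

\paragraph{An explicit bound.} Let $A = c_0 I + \sum_{t=1}^T c_t w_t$,
where $w_t$ is a word (\ref{e1}) with $l_t$ letters. Put
$C := \sum_{t=1}^T |c_t| \, l_t$, $A_n := P_{N^n} A P_{N^n}$ and
$X := \widetilde{W}((A_n) + \cG_\eta)$. The sections of $w_t$ factor as in
Lemma \ref{l1}, and all factors are contractions. So (\ref{e7}) and
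Proposition \ref{p1} $(c)$ give $\|U_n A_n - X U_n\| \le C \sqrt{2/n}$. If
$X$ is invertible, it follows that
\[
\|A_n x\| = \|U_n A_n x\| \ge
\bigl( \|X^{-1}\|^{-1} - C \sqrt{2/n} \, \bigr) \|x\|
\quad \mbox{for} \; x \in H_n .
\]
Hence $A_n$ is invertible, with $\|A_n^{-1}\| \le 2 \|X^{-1}\|$, for every
positive integer $n \ge 8 \, C^2 \|X^{-1}\|^2$.

\section{Appendix}
For completeness we verify that $\cG_\eta \subset \cS_\eta(\cO_N)$, so that
$\cS_N$ may be written as $\cS_\eta(\cO_N)/\cG_\eta$. The argument
condenses that of \cite[Proposition 3.6]{Roc1}; it was not used above.

Fix $m \ge 0$. For $v = i_0 + i_1 N + \ldots + i_m N^m$ with digits in
$\Omega$, let $\bM_v \in \cS_\eta(\cO_N)$ be the finite sections sequence
of $S_{i_0} \cdots S_{i_m} : e_r \mapsto e_{r N^{m+1} + v}$. For $n > m$,
the $n$th term of $\bM_v^* \bM_v$ is $P_{N^{n-m-1}}$, whatever $v$ is. For
$n \le m$ it is $P_1$ if $v < N^n$, and $0$ otherwise. Therefore
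\[
\bD := \bM_{N^m-1}^* \bM_{N^m-1} - \bM_{N^m}^* \bM_{N^m}
\]
has $P_1$ at place $m$ and zeros elsewhere. The products
$\bM_v \bD \bM_w^*$ with $v, w < N^m$ are the matrix units at place $m$. As
$m$ varies, they span a dense subspace of $\cG_\eta$.

\end{document}
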